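# The pathwise Itô formula for Brownian motion at the sharp Sobolev threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ananova and Cont proved a pathwise Itô formula along Brownian paths for functions in $W^{2+s,p}\cap W^{2,1}(\mathbb R^d)$, with the integral and the covariation defined by smooth approximation. Under the same assumptions on the partitions, we prove that the Riemann sums and covariation sums themselves converge almost surely, for much rougher functions. It suffices that $\Delta F$ be a measure, or that $\nabla F$ have an iterated logarithm of smoothness in $L^2$. We determine the optimal Fourier weight for each admissible partition sequence. In particular, the Föllmer–Protter formula does not hold pathwise on all of $W^{1,2}_{\rm loc}$, or even on $C^1$. We also extend the Ananova–Cont theorem to its endpoint $W^{2,1}$.

## 1. Introduction

### 1.1 Setting

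Let $B$ be the canonical Brownian motion in $\mathbb R^d$, $d\ge1$, started at $x$ under $\mathbb P_x$. "Quasi-every" (q.e.) means outside a polar set; for $d=1$ it means every.

Let $\pi_n=\{0=t_0<\dots<t_m=T\}$ be deterministic partitions with mesh $\delta_n$. We usually suppress the index $n$. Throughout, $\pi=(\pi_n)$ satisfies the two assumptions of [AC]: for some $\kappa\ge1$ and $\rho<1$,
$$
t_{i+1}-t_i\ge\delta_n/\kappa,\qquad \delta_{n+1}\le\rho\,\delta_n. \tag{1.1}
$$
The partitions need not be nested.

For $F\in W^{1,1}_{\rm loc}$ we use the precise representative of $F$ (the limit of its ball averages) and any finite Borel version of $\nabla F$. Put
$$
I_n(t)=\sum_{t_{i+1}\le t}\nabla F(B_{t_i})\cdot(B_{t_{i+1}}-B_{t_i}),
$$
$$
Q_n(t)=\sum_{t_{i+1}\le t}\big(\nabla F(B_{t_{i+1}})-\nabla F(B_{t_i})\big)\cdot(B_{t_{i+1}}-B_{t_i}).
$$
Almost surely, a change of version affects only the term $i=0$, by an amount that tends to zero.

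**Definition.** $F$ *satisfies the pathwise Itô formula* if, for q.e. $x$, the following hold $\mathbb P_x$-a.s.

1. $\int_0^T|\nabla F(B_t)|^2dt<\infty$, and $I_n$ converges uniformly on $[0,T]$ to the Itô integral $\int_0^\cdot\nabla F(B)\cdot dB$.
2. $Q_n$ converges uniformly to a continuous function $[\nabla F(B),B]_\pi$.
3. For all $t\le T$,
$$
F(B_t)-F(B_0)=\int_0^t\nabla F(B_s)\cdot dB_s+\tfrac12[\nabla F(B),B]_\pi(t). \tag{1.2}
$$

### 1.2 Previous results

Föllmer's theorem [F] gives the pathwise formula for $F\in C^2$.

Föllmer, Protter and Shiryaev [FPS] ($d=1$) and Föllmer and Protter [FP] proved (1.2) for $F\in W^{1,2}_{\rm loc}$, with the sums converging *in probability*. Brosamler [Br] (see also [M]) proved an Itô formula for superharmonic functions in terms of stochastic integrals and additive functionals.

In dimension one, pathwise formulas follow from local times; see [DOS] and its references to Wuermli and Bertoin. Perkowski and Prömel [PP] reach $F'$ of finite $q$-variation, $q<2$, along the path-dependent dyadic Lebesgue partitions.

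In general dimension, the best pathwise result I know is that of Ananova and Cont [AC]. Let $D_i$ be the ball with diameter $[B_{t_i},B_{t_{i+1}}]$, and set
$$
\mathcal L_n(y)=c_d\sum_i\big(|y-B_{t_i}|^{2-d}+|y-B_{t_{i+1}}|^{2-d}\big)\mathbf 1_{D_i}(y),
$$
where $c_d$ gives the $i$-th term the mass $|B_{t_{i+1}}-B_{t_i}|^2$. Their space $\mathcal W^2_{B,\pi}$ consists of those $F\in W^{2,1}(\mathbb R^d)$ for which there are $F_k\in C_b^2\cap W^{2,1}$ with
$$
F_k(B_t)\to F(B_t)\ \text{ for all }t\le T,\qquad \lim_k\limsup_n\int|\nabla^2F_k-\nabla^2F|\,\mathcal L_n=0. \tag{1.3}
$$
On this space they *define* the integral and the covariation as the limits of those of $F_k$, and obtain the change-of-variable formula [AC, Theorem 5.1]. They prove that $F\in\mathcal W^2_{B,\pi}$ a.s., for q.e. $x$, if $F\in W^{2+s,p}\cap W^{2,1}$ with $s>0$ and $p>1$ [AC, Theorem 5.2]. If also $F\in W^{1,2}_{\rm loc}$, their integral is the Itô integral [AC, Proposition 5.3]. These statements do not assert convergence of $I_n$ or $Q_n$.

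### 1.3 New results

A *weight* is a nondecreasing function $w:[0,\infty)\to[1,\infty)$ with $w(2r)\le Cw(r)$. Define $H^{1,w}$ by the norm
$$
\|F\|_{H^{1,w}}^2=\int(1+|\xi|^2)\,w(|\xi|)\,|\hat F(\xi)|^2\,d\xi .
$$
Write $F\in H^{1,w}_{\rm loc}$ if $\chi F\in H^{1,w}$ for all $\chi\in C_c^\infty$. The *critical weight* of $\pi$ is
$$
\ell(r)=\log(e+N(r)),\qquad N(r)=\#\{n:\delta_nr^2\ge1\}.
$$
By (1.1), $\ell(r)=O(\log\log r)$ as $r\to\infty$. For dyadic partitions, $\ell(r)\sim\log\log r$.

**Theorem 1.** Let $F=F_1+F_2$, where $F_1\in L^1_{\rm loc}$, $\Delta F_1$ is a signed Radon measure, and $F_2\in H^{1,\ell}_{\rm loc}$. Then $F$ satisfies the pathwise Itô formula.

**Corollary.** The pathwise Itô formula holds for all convex functions, all superharmonic functions, all $F\in W^{2,1}_{\rm loc}$, and all $F\in W^{\sigma,p}_{\rm loc}$ with $1\le p<\infty$ and $\sigma>\max(1,2/p)$.

For $p\ge2$ this lowers the required smoothness from $2+\varepsilon$ derivatives to $1+\varepsilon$. The weight $\ell$ is optimal.

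**Theorem 2.** Let $w$ be a weight. Every $F\in H^{1,w}_{\rm loc}$ satisfies the pathwise Itô formula if and only if
$$
\liminf_{r\to\infty}w(r)/\ell(r)>0 .
$$
If this fails, there is $F\in C_b^1\cap H^{1,w}_{\rm loc}$ such that $\limsup_nI_n(T)=+\infty$ $\mathbb P_x$-a.s., for every $x$.

Taking $w=1$ shows that convergence in probability in [FPS, FP] cannot be improved to almost sure convergence along any sequence satisfying (1.1), however fast its mesh decays.

The next theorem is the endpoint of [AC, Theorem 5.2 and Proposition 5.3], since $\mathcal W^2_{B,\pi}\subset W^{2,1}$ by definition.

**Theorem 3.**

(i) If $h\in L^1(\mathbb R^d)$, then for q.e. $x$, $\mathbb P_x$-a.s., $\int h\,\mathcal L_n\to d\int_0^Th(B_t)\,dt$.

(ii) If $F\in W^{2,1}(\mathbb R^d)$, then for q.e. $x$, $\mathbb P_x$-a.s., $F\in\mathcal W^2_{B,\pi}$. The integral of [AC] equals both $\lim I_n$ and the Itô integral. The covariation of [AC] equals $\lim Q_n=\int_0^\cdot\Delta F(B_s)\,ds$.

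Finally, the obstruction in Theorem 2 disappears if the gradient is averaged at scale $\sqrt{\delta_n}$. Let $P_t$ be the Brownian semigroup.

**Theorem 4.** Every $F\in W^{1,2}(\mathbb R^d)$ satisfies the pathwise Itô formula if $\nabla F$ is replaced by $P_{\delta_n}\nabla F$ in the sums $I_n$ and $Q_n$.

These are results about Brownian paths. As in [AC, Theorem 5.2], and unlike the one-dimensional local time results, the exceptional sets depend on $F$.

The use of time reversal below comes from [FPS, FP], and the truncation in Lemma 7 is modelled on Kolmogorov's proof of the strong law.

## 2. Preliminaries

Unless stated otherwise, constants depend only on $d,T,\kappa,\rho$. Write $\delta=\delta_n$ and $\mathbb E_i=\mathbb E_x[\,\cdot\mid\mathcal F_{t_i}]$. Let $\lfloor s\rfloor\le s\le\lceil s\rceil$ be the neighbours of $s$ in $\pi_n$. Put
$$
U=\int_0^\infty e^{-t}P_t\,dt,\qquad V=\int_0^\infty e^{-t}t^{-1/2}P_t\,dt,\qquad \psi^*=|\psi|+\sup_{t>0}P_t|\psi|.
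$$
The maximal theorem gives $\|\psi^*\|_2\le C\|\psi\|_2$.

The heat kernel satisfies
$$
p_s\le(t/s)^{d/2}p_t\quad(s\le t),\qquad |z|^kp_t(z)\le Ct^{k/2}p_{2t}(z)\quad(k=1,2). \tag{2.1}
$$
So for a nonnegative function or measure $\psi$ and $r\ge\delta/\kappa$, we have $\delta P_r\psi\le C\int_r^{r+\delta/\kappa}P_s\psi\,ds$. Summing gives
$$
\delta\sum_{j>i}P_{t_j-t_i+c\delta}\,\psi\le C\,U\psi\qquad(0\le c\le2). \tag{2.2}
$$
Summing two geometric series gives, for $\gamma>1$ and $r\ge0$,
$$
\sum_n\delta_n^{-1}\min(1,\delta_nr)^\gamma\le C_\gamma r. \tag{2.3}
$$

We use the following standard facts of potential theory [AH, BG, FOT].

* **(P1)** Let $\nu\ge0$ be a finite measure and $u=U\nu$. Then $u\in W^{1,1}$, $(1-\frac12\Delta)u=\nu$, and $u$ is finite q.e. Each point where $u$ is finite is a Lebesgue point. The supermartingale inequality gives
$$\mathbb P_x\Big(\sup_{t\le T}u(B_t)>\lambda\Big)\le e^Tu(x)/\lambda .$$
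For $M>0$, $u\wedge M$ is again the potential of a finite positive measure. If $u$ is bounded, then $u\in W^{1,2}$.
* **(P2)** Quasi-every point is a Lebesgue point of a given function in $W^{1,2}$.
* **(P3)** If $0\le\psi\in L^2$, the first-order Bessel potential $V\psi$ is finite q.e.
* **(P4)** A nonpolar Borel set contains a compact set that is hit with positive probability from every starting point.

**Lemma 5.** Let $M^n$ be continuous local martingales started at $0$, possibly in different filtrations, with $\langle M^n\rangle_T\le v_n$. Suppose that either

(a) $v_n\log n\to0$ a.s., or

(b) $\sum_n\mathbb E\min(1,v_n)^2<\infty$.

Then $\sup_{t\le T}|M^n_t|\to0$ a.s. In particular this holds if $\sum_n\mathbb Ev_n<\infty$.

*Proof.* In case (a), the exponential martingale inequality gives
$$\mathbb P\big(\sup|M^n|>\varepsilon,\ v_n\le\varepsilon^2/(4\log n)\big)\le2n^{-2}.$$
In case (b), stop when the bracket reaches $1$ and apply the Burkholder–Davis–Gundy inequality. This gives $\mathbb P(\sup|M^n|>\varepsilon)\le(1+C\varepsilon^{-4})\,\mathbb E\min(1,v_n)^2$. In both cases Borel–Cantelli finishes the proof. ∎

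**Time reversal.** Put $b_s=(B_s-x)/s$. Then $\int_0^T|b_s|ds<\infty$ $\mathbb P_x$-a.s. Given $B_T$, the reversed path is a Brownian bridge to $x$. Hence
$$\beta_u=B_{T-u}-B_T+\int_{T-u}^Tb_s\,ds$$
is a Brownian motion in the filtration $\sigma(B_s:T-u\le s\le T)$. For backward adapted $K$, set
$$
\int_0^tK_s\cdot d^*B_s=-\int_{T-t}^TK_{T-u}\cdot d\beta_u+\int_0^tK_s\cdot b_s\,ds. \tag{2.4}
$$
We call the two terms the martingale part and the drift part. For a vector field $f$ and a smooth function $G$, define
$$
S_n^-(f)=\int_0^\cdot f(B_{\lfloor s\rfloor})\cdot dB_s,\qquad S_n^+(f)=\int_0^\cdot f(B_{\lceil s\rceil})\cdot d^*B_s,
$$
$$
J^\pm(G)_t=G(B_t)-G(B_0)\pm\tfrac12\int_0^t\Delta G(B_s)\,ds .
$$
Itô's formula, applied forward and backward, gives
$$J^-(G)=\int_0^\cdot\nabla G(B)\cdot dB,\qquad J^+(G)=\int_0^\cdot\nabla G(B)\cdot d^*B.$$

With $f=\nabla F$ we have $I_n(t)=S_n^-(f)_{\lfloor t\rfloor}$ and $Q_n(t)=(S_n^+(f)-S_n^-(f))_{\lfloor t\rfloor}$. The pathwise formula therefore follows if $S_n^\pm(f)$ converge uniformly to limits $J^\pm$ satisfying
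$$
J^-=\int_0^\cdot f(B)\cdot dB,\qquad \tfrac12(J^++J^-)=F(B)-F(B_0). \tag{2.5}
$$

## 3. Sampling integrable functions

We bound discrete samples by time integrals, with no regularity assumption on the sampled function. By (2.1), a sample is dominated in conditional mean by an integral over a slightly later time interval. The next lemma turns this into an almost sure bound.

**Lemma 6.** For each $n$ and $1\le i\le m$, let $Y_i,Y_i'\ge0$ be $\mathcal F_{t_i+18\delta}$-measurable. Assume that $\mathbb E_{i-1}Y_i\le\mathbb E_{i-1}Y_i'$ and $\sum_n\sum_i\mathbb E_x(Y_i^2+Y_i'^2)<\infty$. Then a.s.
$$\limsup_n\sum_iY_i\le\limsup_n\sum_iY_i'.$$

*Proof.* Put $Z_i=Y_i-Y_i'-\mathbb E_{i-1}(Y_i-Y_i')$, so that $\sum_i(Y_i-Y_i')\le\sum_iZ_i$. The variables $Z_i$ and $Z_j$ are orthogonal when $|i-j|\ge18\kappa+1$. Thus $\mathbb E_x(\sum_iZ_i)^2\le C\sum_i\mathbb E_xZ_i^2$, which is summable in $n$. Hence $\sum_iZ_i\to0$ a.s. ∎

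**Lemma 7.** Let $H(t,y)=t^{-a}h(y)$, with $h\ge0$ Borel and $a\in\{0,1\}$. If $\mathbb E_x\int_0^{2T}H(t,B_t)\,dt<\infty$, then $\mathbb P_x$-a.s.
$$
\limsup_n\ \delta_n\sum_{i=1}^mH(t_i,B_{t_i})\le C\int_0^{2T}H(t,B_t)\,dt .
$$

*Proof.* Set
$$
Y_i=\min\big(1,\delta H(t_i,B_{t_i})\big),\qquad Y_i'=\frac{(1+\kappa)^{1+d/2}}{\delta}\int_{t_i}^{t_i+\delta}\min\big(1,\delta H(s,B_s)\big)\,ds .
$$
For $s\in[t_i,t_i+\delta]$, both $s/t_i$ and $(s-t_{i-1})/(t_i-t_{i-1})$ lie in $[1,1+\kappa]$. So (2.1) gives $\mathbb E_{i-1}Y_i\le\mathbb E_{i-1}Y_i'$.

The intervals $[t_i,t_i+\delta]$ have bounded overlap. Apply the same comparison to $Y_i^2$, and Jensen's inequality to $Y_i'^2$. This gives
$$
\sum_i\mathbb E_x(Y_i^2+Y_i'^2)\le C\,\mathbb E_x\int_0^{2T}\delta^{-1}\min\big(1,\delta H(s,B_s)\big)^2ds,
$$
which is summable in $n$ by (2.3). In particular $\max_iY_i\to0$ a.s., so for large $n$ we have $Y_i=\delta H(t_i,B_{t_i})$ for all $i$. Since $\sum_iY_i'\le C\int_0^{2T}H(s,B_s)\,ds$, Lemma 6 gives the result. ∎

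For $f\in L^2(\mathbb R^d;\mathbb R^d)$, we write from now on
$$
f_n=P_{\delta_n}f,\qquad g_n=f-f_n .
$$
Note that $|g_n|\le f^*$ and $g_n\to0$ a.e. The next lemma disposes of all drift parts.

**Lemma 8.** For $f\in L^2$ and q.e. $x$, $\mathbb P_x$-a.s.,
$$
\int_0^T\Big(|f_n(B_{\lceil s\rceil})-f_n(B_s)|+|g_n(B_{\lceil s\rceil})|\Big)|b_s|\,ds\to0. \tag{3.1}
$$

*Proof.* Let $\psi\ge0$ with $V\psi(x)<\infty$. By (2.1),
$$
\mathbb E_x\int_0^{2T}\psi(B_s)|b_s|\,ds\le CV\psi(x). \tag{3.2}
$$
We claim that also
$$
\mathbb E_x\limsup_n\int_0^T\psi(B_{\lceil s\rceil})|b_s|\,ds\le CV\psi(x). \tag{3.3}
$$
The integral in (3.3) is at most
$$
\delta\sum_{i\ge1}\psi(B_{t_i})|b_{t_i}|+R_n,\qquad R_n=\sum_{i\ge1}\psi(B_{t_i})\int_{t_{i-1}}^{t_i}|b_s-b_{t_i}|\,ds .
$$
The first sum is controlled by (3.2) and Lemma 7 with $H(t,y)=\psi(y)|y-x|/t$.

For $s<t$, the vector $b_s-b_t$ is centred Gaussian and independent of $B_t$, with variance $1/s-1/t$ in each coordinate. Also
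$$\int_{t_{i-1}}^{t_i}(1/s-1/t_i)^{1/2}ds\le2\delta^{3/2}/t_i.$$
Therefore
$$
\mathbb E_xR_n\le C\delta^{3/2}\sum_{i\ge1}\frac{P_{t_i}\psi(x)}{t_i}\le C\delta^{1/2}\int_{\delta/\kappa}^{2T}\frac{P_t\psi(x)}{t}\,dt .
$$
Since $\sum_{n:\,\delta_n\le\kappa t}\delta_n^{1/2}\le Ct^{1/2}$, we get $\sum_n\mathbb E_xR_n\le CV\psi(x)$. Thus $R_n\to0$ a.s., which proves (3.3).

Choose $\phi_k\in C_c$ with $\sum_k\|f-\phi_k\|_2<\infty$, and put $\psi_k=(f-\phi_k)^*$. Applying (P3) to $\sum_k\psi_k$ shows that $V\psi_k(x)\to0$ q.e. For fixed $k$, the bracketed factor in (3.1) is at most $2\psi_k(B_{\lceil s\rceil})+\psi_k(B_s)+o(1)$, uniformly in $s$. By (3.2) and (3.3), the upper limit of the integral in (3.1) has expectation at most $CV\psi_k(x)$. Let $k\to\infty$. ∎

## 4. Proof of Theorem 4

Let $F\in W^{1,2}(\mathbb R^d)$ and $f=\nabla F$. We show that $S_n^\pm(f_n)$ converge uniformly to limits satisfying (2.5).

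**Step 1: $J^\pm(P_{\delta_n}F)$ converge for a.e. $x$.** Fix $S>0$ and a sign. For $\varepsilon>0$, let $\Phi_\varepsilon(x,W)\in C[0,S]$ be the functional $J^\pm(P_\varepsilon F)$ evaluated on the path $x+W$, where $W$ has law $\mathbb P_0$.

The measure $\int\mathbb P_x\,dx$ is invariant under time reversal on $[0,S]$. Together with Doob's inequality, this gives, for smooth $G$,
$$
\int\mathbb E_x\sup_{t\le S}|J^\pm(G)_t|^2\,dx\le16S\|\nabla G\|_2^2 .
$$
So, as $\varepsilon\to0$, $\Phi_\varepsilon$ converges to some $\Phi$ in $L^2(dx\otimes\mathbb P_0;C[0,S])$.

Convolving in $x$, we have $p_\delta*\Phi_\varepsilon=\Phi_{\delta+\varepsilon}$. Letting $\varepsilon\to0$ gives $\Phi_{\delta_n}=p_{\delta_n}*\Phi$ a.e. For a.e. $W$, the map $\Phi(\cdot,W)$ lies in $L^2(\mathbb R^d;C[0,S])$. Lebesgue's differentiation theorem for Bochner integrals now gives $\Phi_{\delta_n}(x,W)\to\Phi(x,W)$ for a.e. $(x,W)$.

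**Step 2: from a.e. to q.e.** Let $\Gamma$ be the Borel set of paths on which both sequences $J^\pm(P_{\delta_n}F)$ converge locally uniformly on $[0,\infty)$. These functionals are additive, so every time shift of a path in $\Gamma$ lies in $\Gamma$. By Step 1, $\mathbb P_y(\Gamma)=1$ for some $y$.

Suppose that $\{x:\mathbb P_x(\Gamma)<1\}$ is nonpolar. Let $\tau$ be the hitting time of a compact subset given by (P4). The strong Markov property yields
$$
\mathbb P_y(\Gamma^c)\ge\mathbb E_y\big[\mathbf 1_{\{\tau<\infty\}}\,\mathbb P_{B_\tau}(\Gamma^c)\big]>0,
$$
a contradiction. So the uniform limits $J^\pm$ exist a.s. for q.e. $x$.

For q.e. $x$ we have $U(f^{*2})(x)<\infty$, and then $\mathbb E_x\int_0^T|g_n(B_s)|^2ds\to0$ by dominated convergence. This identifies $J^-$ as the Itô integral of $f(B)$. By (P2), for q.e. $x$ the path a.s. visits only Lebesgue points of $F$, and $P_{\delta_n}F\to F$ at those points. Thus (2.5) holds.

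**Step 3: $S_n^\pm(f_n)-J^\pm(P_{\delta_n}F)\to0$.** Put $q_n=|\nabla P_{\delta/2}f|^2$, so that $|\nabla f_n|^2\le P_{\delta/2}q_n$. The sum $\sum_n\delta_n|\xi|^2e^{-\delta_n|\xi|^2/2}$ is bounded in $\xi$. So Plancherel's theorem gives $\sum_n\delta_nq_n\in L^1$.

For $0\le r<s\le r+\delta$, integrate $\nabla f_n$ along the segment $[B_r,B_s]$ and use (2.1):
$$
\mathbb E_x|f_n(B_s)-f_n(B_r)|^2\le C\delta\int_0^1P_{r+2\theta^2(s-r)+\delta/2}\,q_n(x)\,d\theta\le C\delta\,P_{r+3\delta}\,q_n(x).
$$
Hence the forward difference and the martingale part of the backward difference both have expected bracket at most $C\delta_nUq_n(x)$. By (P1), this is summable for q.e. $x$, so Lemma 5 applies. The drift part tends to zero by Lemma 8. ∎

## 5. Proof of Theorem 1

### 5.1 A criterion

Let $F\in W^{1,2}(\mathbb R^d)$ and $f=\nabla F$. Put
$$
v_n=\delta_n\sum_{i=1}^m|g_n(B_{t_i})|^2 .
$$
*If, for q.e. $x$, the sequence $v_n$ satisfies (a) or (b) of Lemma 5, then $F$ satisfies the pathwise Itô formula.*

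Indeed, by Section 4 it suffices to show that $S_n^\pm(g_n)\to0$ uniformly. The term $i=0$ of $S_n^-(g_n)$ has bracket at most $\delta_n|g_n(x)|^2$. By (2.1),
$$
\sum_n\delta_n|g_n(x)|^2\le C|f(x)|^2+2\sum_n\delta_nP_{\delta_n}|f|^2(x)\le C|f(x)|^2+CU|f|^2(x),
$$
which is finite q.e. The rest of $S_n^-(g_n)$ and the martingale part of $S_n^+(g_n)$ have brackets at most $v_n$. Lemma 5 handles these three martingales, and Lemma 8 handles the drift part.

### 5.2 Functions in $H^{1,\ell}$ satisfy (a)

Put $n_k=2^{2^k}$ and, for $k\ge1$, $\lambda_k=\delta_{n_{k-1}}^{-1/2}$. Let $f^{(k)}$ be the part of $f$ with frequencies $|\xi|>\lambda_k$. At such frequencies $N(|\xi|)\ge n_{k-1}$, so $2^k\le C\ell(|\xi|)$. Therefore
$$
\sum_k2^k\|f^{(k)}\|_2^2\le C\int\ell(|\xi|)\,|\hat f(\xi)|^2d\xi<\infty .
$$
For $n_k\le n<n_{k+1}$, let $r_n=(1-P_{\delta_n})(f-f^{(k)})$. Then
$$
|g_n|\le(f^{(k)})^*+|r_n|,\qquad\|r_n\|_2\le\delta_n\lambda_k^2\|f\|_2\le\rho^{n/2}\|f\|_2 .
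$$
Consequently, for all $n\ge n_K$,
$$
|g_n|^2\log n\le H_K:=\sum_{k\ge K}2^{k+2}\big((f^{(k)})^*\big)^2+2\sum_{j\ge n_K}|r_j|^2\log j .
$$
We have $H_1\in L^1$ and $H_K\downarrow0$ a.e. Hence $UH_K(x)\downarrow0$ wherever $UH_1(x)<\infty$, which is q.e. Lemma 7 gives
$$\mathbb E_x\limsup_n\,(v_n\log n)\le CUH_K(x).$$
Letting $K\to\infty$ proves (a).

### 5.3 Bounded potentials satisfy (b)

Let $F=U\nu$ be bounded, with $\nu\ge0$ finite. In this subsection constants may depend on $\sup F$. The measure $\mu=\nu+F\,dy$ satisfies $U\mu\le2\sup F$. From $F-P_\delta F=\int_0^\delta P_s(\nu-F)\,ds$ and (2.1) we get
$$
|g_n|\le C\int_0^\delta s^{-1/2}P_{2s}\mu\,ds\quad\text{a.e.},
$$
and hence $P_r|g_n|\le C\sqrt\delta\,P_{r+2\delta}\mu$ for $r\ge\delta/\kappa$.

Put $X_i=\sqrt\delta\,|g_n(B_{t_i})|$, so that $v_n=\sum_{i\ge1}X_i^2$. By the Markov property and (2.2),
$$
\mathbb E_i\sum_{j>i}X_j\le C\sup U\mu\le C. \tag{5.1}
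$$
For $l\ge0$, let $\mathbf 1_{i,l}$ be the indicator of $\{2^{-l-1}<X_i\le2^{-l}\}$, and let $A_l=\sum_iX_i^2\mathbf 1_{i,l}$. Expanding the square,
$$
A_l^2\le2\sum_iX_i^2\mathbf 1_{i,l}\cdot2^{-l}\Big(1+\sum_{j>i}X_j\Big).
$$
So (5.1) gives $\mathbb E_xA_l^2\le C2^{-l}\,\mathbb E_xA_l$. By Cauchy–Schwarz,
$$
\mathbb E_x\Big(\sum_lA_l\Big)^2\le C\sum_l2^{l/2}\,\mathbb E_xA_l^2\le C\sum_l2^{-l/2}\,\mathbb E_xA_l\le C\sum_i\mathbb E_x\min(1,X_i)^{5/2}.
$$
Moreover, $\min(1,v_n)^2\le(\sum_lA_l)^2+\sum_i\mathbf 1_{\{X_i>1\}}$. Using $|g_n|\le f^*$ and (2.2), we obtain
$$
\mathbb E_x\min(1,v_n)^2\le C\,U\big[\delta_n^{-1}\min(1,\delta_nf^{*2})^{5/4}\big](x).
$$
By (2.3), the sum over $n$ is at most $CU(f^{*2})(x)$, which is finite q.e. This proves (b).

### 5.4 Localisation

Let $u=U\nu$ for any finite $\nu\ge0$. By Sections 5.1 and 5.3, $u\wedge M$ satisfies the pathwise formula. Its gradient is $\mathbf 1_{\{u<M\}}\nabla u$. So on the event $\{\sup_{t\le T}u(B_t)<M\}$, all sums and integrals for $u$ and $u\wedge M$ agree a.s. By (P1), for q.e. $x$ these events increase to an event of probability one as $M\to\infty$. Hence $u$ satisfies the pathwise formula.

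Now let $F=F_1+F_2$ be as in the theorem, and let $\chi\in C_c^\infty$. A function whose Laplacian is a Radon measure lies in $W^{1,1}_{\rm loc}$. Thus $(1-\frac12\Delta)(\chi F_1)$ is a finite signed measure $\nu_+-\nu_-$, and
$$
\chi F=U\nu_+-U\nu_-+\chi F_2 .
$$
By (P1) and (P2), this identity holds q.e. for the precise representatives. Each term satisfies the pathwise formula, so $\chi F$ does too. Finally, take $\chi=1$ on larger and larger balls, and use that $B[0,T]$ is bounded. ∎

### 5.5 Proof of the Corollary

In the first three cases $\Delta F$ is a Radon measure. For $p\ge2$ and small $\varepsilon>0$, we have $W^{\sigma,p}_{\rm loc}\subset W^{1+\varepsilon,2}_{\rm loc}\subset H^{1,\ell}_{\rm loc}$.

Let $p<2$ and $\sigma p>2$. We may assume that $F$ has compact support. Its Littlewood–Paley pieces $G_j$, $j\ge0$, satisfy $\|G_j\|_p^p\le C_F2^{-j\sigma p}$. Also $G_j=\varphi_j*G_j$, where $\varphi_j=2^{jd}\varphi(2^j\cdot)$ for a fixed Schwartz function $\varphi$. Both $\|G_j\mathbf 1_{\{|G_j|>1\}}\|_1$ and $\|G_j\mathbf 1_{\{|G_j|\le1\}}\|_2^2$ are at most $\|G_j\|_p^p$. So in
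$$
F=\sum_j\varphi_j*(G_j\mathbf 1_{\{|G_j|>1\}})+\sum_j\varphi_j*(G_j\mathbf 1_{\{|G_j|\le1\}}),
$$
the first series converges in $W^{2,1}$, and the second converges in $W^{1+\varepsilon,2}$ for $0<\varepsilon<\sigma p/2-1$. Theorem 1 applies. ∎

## 6. Proof of Theorem 2

If $\liminf w/\ell>0$, then $H^{1,w}\subset H^{1,\ell}$ and Theorem 1 applies. For the converse, we show that a single high frequency produces nearly orthogonal errors along many coarser partitions.

Fix $x$, and let $W$ be the first coordinate of $B$. For large $\lambda$, let $L=L(\lambda)$ be the integer part of $\sqrt{N(\lambda)}$. Put
$$
\mathcal N_\lambda=\{L,2L,\dots,L^2\},\qquad X^{n}=X^{n,\lambda}=\int_0^\cdot\cos(\lambda W_{\lfloor s\rfloor_n})\,dW_s .
$$

**Lemma 9.** There is $c>0$ such that, as $\lambda\to\infty$,
$$\mathbb P_x\Big(\max_{n\in\mathcal N_\lambda}X^{n,\lambda}_T\ge c\sqrt{\ell(\lambda)}\Big)\to1.$$

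*Proof.* For $n\in\mathcal N_\lambda$ we have $\lambda^2\delta_n\ge1$. So for any interval $I\subset[0,T]$ and any $\lambda'\ge\lambda$,
$$
\mathbb E_x\Big|\int_Ie^{i\lambda'W_{\lfloor s\rfloor_n}}ds\Big|^2\le\int_I\int_Ie^{-\lambda^2(|s-r|-\delta_n)_+/2}\,ds\,dr\le6\delta_n|I|. \tag{6.1}
$$
Taking $\lambda'=2\lambda$ gives $\mathbb E_x(\langle X^n\rangle_T-T/2)^2\le C\delta_n$. Hence, with probability tending to one,
$$
\langle X^n\rangle_T\ge T/4\quad\text{for all }n\in\mathcal N_\lambda. \tag{6.2}
$$
For $n<n'$ in $\mathcal N_\lambda$, apply (6.1) with index $n'$ on each interval $I$ of $\pi_n$. This gives
$$
\|\langle X^n,X^{n'}\rangle_T\|_{L^2}\le\sum_I(6\delta_{n'}|I|)^{1/2}\le C(\delta_{n'}/\delta_n)^{1/2}\le C\rho^{L/2}. \tag{6.3}
$$

Choose $\theta>0$ with $e^{\theta^2T}=L^{1/2}$. Write $\mathcal E(M)=\exp(M_T-\frac12\langle M\rangle_T)$. If $\langle M\rangle_T\le a$, then $\mathbb E\,\mathcal E(M)=1$ and $\mathbb E\,\mathcal E(M)^2\le e^a$. So $E_n=\mathcal E(\theta X^n)$ has mean $1$ and second moment at most $L^{1/2}$. For $n\ne n'$,
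$$
E_nE_{n'}=\mathcal E\big(\theta(X^n+X^{n'})\big)\exp\big(\theta^2\langle X^n,X^{n'}\rangle_T\big).
$$
The first factor has mean $1$ and $L^2$ norm at most $L$. By Cauchy–Schwarz, (6.3) and the inequality $|e^y-1|\le|y|e^{|y|}$,
$$
|\mathbb E_xE_nE_{n'}-1|\le C\theta^2L^{3/2}\rho^{L/2}\to0 .
$$
Thus $L^{-1}\sum_{n\in\mathcal N_\lambda}E_n\to1$ in $L^2$. With probability tending to one, (6.2) holds and $E_n\ge1/2$ for some $n\in\mathcal N_\lambda$. For this $n$,
$$X^n_T\ge\theta T/8-(\log2)/\theta.$$
Since $\theta^2\asymp\ell(\lambda)\to\infty$, the lemma follows. ∎

Assume now that $\liminf w/\ell=0$. We choose $1\le\lambda_k\uparrow\infty$ inductively. Write
$$a_k=k\,\ell(\lambda_k)^{-1/2},\qquad L_k=L(\lambda_k)\ge1,\qquad L_0=1.$$
The assumption allows us to arrange that
$$
a_k\,w(\lambda_k)^{1/2}\le\frac{2^{-k}}{L_{k-1}},\qquad\Big(\sum_{j<k}a_j\lambda_j\Big)^2\sum_{n\ge L_k}\delta_n\le2^{-k}. \tag{6.4}
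$$
Define
$$
F(y)=\sum_ka_k\lambda_k^{-1}\sin(\lambda_ky_1).
$$
Since $\sum_ka_k<\infty$, we have $F\in C_b^1$. For $\chi\in C_c^\infty$ and $\lambda\ge1$, the doubling property of $w$ and the rapid decay of $\hat\chi$ give
$$\|\chi\,\lambda^{-1}\sin(\lambda y_1)\|_{H^{1,w}}\le C_{\chi,w}\,w(\lambda)^{1/2}.$$
So $F\in H^{1,w}_{\rm loc}$ by (6.4).

Let $\phi_k(z)=\sum_{j<k}a_j\cos(\lambda_jz)$. For $n\in\mathcal N_{\lambda_k}$, write
$$
I_n(T)=\int_0^T\phi_k(W)\,dW+a_kX_T^{n,\lambda_k}+R_{n,k}.
$$
The remainder $R_{n,k}$ consists of the discretisation error for $\phi_k$ and the Riemann sum for the terms $j>k$. The Itô isometry gives
$$
\mathbb E_xR_{n,k}^2\le2T\delta_n\Big(\sum_{j<k}a_j\lambda_j\Big)^2+2T\Big(\sum_{j>k}a_j\Big)^2 .
$$
By (6.4), $\sum_{j>k}a_j\le2^{-k}/L_k$, and hence $\sum_{n\in\mathcal N_{\lambda_k}}\mathbb E_xR_{n,k}^2\le4T2^{-k}$.

The integrals $\int_0^T\phi_k(W)\,dW$ are bounded in $L^2$. By Lemma 9, $\max_{n\in\mathcal N_{\lambda_k}}a_kX_T^{n,\lambda_k}\ge ck$ with probability tending to one. So $\max_{n\in\mathcal N_{\lambda_k}}I_n(T)\to+\infty$ in probability, and therefore a.s. along a subsequence. Thus $\limsup_nI_n(T)=+\infty$ a.s. The construction of $F$ does not depend on $x$. ∎

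## 7. Proof of Theorem 3

### 7.1 The main estimate

We show that, for $0\le h\in L^1$ and q.e. $x$,
$$
\mathbb E_x\limsup_n\int h\,\mathcal L_n\le C\,Uh(x). \tag{7.1}
$$
Let $u=Uh$ and fix $M\in\mathbb N$. By (P1), $\bar u:=u\wedge M=U\nu$ for a finite measure $\nu\ge0$, and $\bar u\in W^{1,2}$. Put
$$
u_n=\bar u-e^{-16\delta}P_{16\delta}\bar u=\int_0^{16\delta}e^{-s}P_s\nu\,ds .
$$
At every point where $u\le M$,
$$
\int_0^{16\delta}e^{-s}P_sh\,ds=u-e^{-16\delta}P_{16\delta}u\le u_n. \tag{7.2}
$$

**Reduction to samples of $u_n$.** For $z\ne0$,
$$
|z|^{2-d}\le Ce^{|z|^2/(8\delta)}\int_0^{16\delta}e^{-s}p_s(z)\,ds. \tag{7.3}
$$
To see this, integrate over $[|z|^2/2,|z|^2]$ if $|z|^2\le16\delta$, and over $[8\delta,16\delta]$ otherwise.

The kernel of $\mathcal L_n$ centred at $B_0=x$ contributes at most $C\int_0^{|B_{t_1}-x|^2}P_sh(x)\,ds$ to $\int h\mathcal L_n$. This tends to zero when $u(x)<\infty$.

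For the other kernels, set
$$\zeta_i=\exp\big(|B_{t_{i+1}}-B_{t_i}|^2/(8\delta)\big)\quad(i<m),\qquad\zeta_m=0,$$
and $Y_i=(\zeta_{i-1}+\zeta_i)\,u_n(B_{t_i})$. On the event $\Omega_M=\{\sup_{t\le T}u(B_t)\le M\}$, inequalities (7.2) and (7.3) give
$$
\int h\,\mathcal L_n\le o(1)+C\sum_{i=1}^mY_i. \tag{7.4}
$$

**Comparison with a time integral.** For $\delta/\kappa\le s\le\delta$, we have $e^{|z|^2/(4\delta)}p_s(z)\le Cp_{2\delta}(z)$. Hence, for $k=1,2$,
$$
\mathbb E_{i-1}Y_i^k\le CP_{2\delta}(u_n^k)(B_{t_{i-1}}).
$$
In particular $\mathbb E_{i-1}Y_i\le C\delta P_{18\delta}\nu(B_{t_{i-1}})$. By (2.1), for a large enough constant $C'$, the variables
$$
Y_i'=C'\int_{t_{i-1}+17\delta}^{t_{i-1}+18\delta}P_\delta\nu(B_s)\,ds
$$
satisfy $\mathbb E_{i-1}Y_i\le\mathbb E_{i-1}Y_i'$. By (2.2) and Jensen's inequality,
$$
\sum_n\sum_i\mathbb E_x(Y_i^2+Y_i'^2)\le CU\Psi(x),\qquad\Psi=\sum_n\big(\delta_n^{-1}u_n^2+\delta_n(P_{\delta_n}\nu)^2\big).
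$$
With $r=1+|\xi|^2/2$, Plancherel's theorem and (2.3) give
$$
\|\Psi\|_1\le C\int\sum_n\Big(\delta_n^{-1}(1-e^{-16\delta_nr})^2+\delta_nr^2e^{-2\delta_nr}\Big)|\hat{\bar u}|^2\,d\xi\le C\int r\,|\hat{\bar u}|^2\,d\xi<\infty .
$$
So $U\Psi$ is finite q.e., and Lemma 6 yields
$$
\limsup_n\sum_iY_i\le C\limsup_n\int_0^{19T}P_{\delta_n}\nu(B_s)\,ds. \tag{7.5}
$$

**Conclusion.** We have $P_{\delta}\nu=P_\delta\bar u-\frac12\Delta P_\delta\bar u$. For q.e. $x$, the integrals on the right of (7.5) therefore converge a.s. For the first term this is bounded convergence. For the second it follows from Step 2 of Section 4 applied to $\bar u$, because $\int_0^\cdot\Delta G(B_s)\,ds=J^+(G)-J^-(G)$.

By Fatou's lemma, the limit has expectation at most
$$C\liminf_nUP_{\delta_n}\nu(x)\le C\bar u(x)\le Cu(x).$$
Together with (7.4) and (7.5), this proves (7.1) with the factor $\mathbf 1_{\Omega_M}$ inside the expectation. The constant does not depend on $M$. Let $M\to\infty$ and use (P1).

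### 7.2 Proof of (i)

Since $\sum_n\delta_n<\infty$, the quadratic variation of $B$ along $\pi$ is a.s. $t\,\mathrm{Id}$. The $i$-th term of $\mathcal L_n$ has mass $|B_{t_{i+1}}-B_{t_i}|^2$, and the diameters of the balls $D_i$ tend to zero uniformly. So (i) holds for $h\in C_c$, as in [AC, Lemma 4.2].

For $h\in L^1$, choose $\phi_k\in C_c$ with $\sum_k\|h-\phi_k\|_1<\infty$. Then $U|h-\phi_k|(x)\to0$ q.e. By (7.1), for q.e. $x$ and all $k$,
$$
\mathbb E_x\limsup_n\Big|\int h\,\mathcal L_n-d\int_0^Th(B_t)\,dt\Big|\le CU|h-\phi_k|(x).
$$
Let $k\to\infty$.

### 7.3 Proof of (ii)

Choose mollifications $F_k$ of $F$ with $\sum_k\|F_k-F\|_{W^{2,1}}<\infty$, and put
$$h_k=|F_k-F|+|\nabla^2F_k-\nabla^2F|.$$
Quasi-everywhere, $\sum_kUh_k<\infty$ and
$$|F_k-F|=\big|U(1-\tfrac12\Delta)(F_k-F)\big|\le CUh_k.$$
By (P1) and Borel–Cantelli, for q.e. $x$, a.s.,
$$
\sup_{t\le T}|F_k-F|(B_t)\to0,\qquad\int_0^Th_k(B_t)\,dt\to0 .
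$$
Part (i), applied to each $h_k$, now gives (1.3). So $F\in\mathcal W^2_{B,\pi}$.

The covariation of [AC] is $\lim_k\int_0^\cdot\Delta F_k(B_s)\,ds=\int_0^\cdot\Delta F(B_s)\,ds$. The integral of [AC] is the a.s. uniform limit of the continuous martingales $J^-(F_k)=\int_0^\cdot\nabla F_k(B)\cdot dB$.

These martingales are uniformly Cauchy in probability, so the brackets $\int_0^T|\nabla F_k-\nabla F_j|^2(B_t)\,dt$ tend to zero in probability as $j,k\to\infty$. Since $\nabla F_j\to\nabla F$ a.e., Fatou's lemma gives $\int_0^T|\nabla F_k-\nabla F|^2(B_t)\,dt\to0$ in probability. The limit is therefore the Itô integral of $\nabla F(B)$.

By Theorem 1 this integral equals $\lim I_n$, and (1.2) then gives $\lim Q_n=\int_0^\cdot\Delta F(B_s)\,ds$. ∎
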